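\documentclass[12pt,twoside]{amsart}
\usepackage{times}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\1}{{\bf 1}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\F}{{\mathcal F}}
\newcommand{\ceff}{\tilde c}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\Res}{Res}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{ex}{Example}[section]
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}

\title[A growth alternative for vertex algebras]{A growth alternative for finitely presented vertex algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $V$ be a vertex algebra graded by the nonnegative integers, with $V_0=\C\1$ and finite-dimensional weight spaces. We show that, unless $V$ grows at least like $e^{c\sqrt n}$ for some $c>0$, all root vectors of $V$ are nilpotent.

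We use this to prove that a vertex algebra of this kind which is defined by finitely many fields, their operator product expansions and finitely many null fields has either polynomial growth, or growth between $e^{c\sqrt n}$ and $e^{C\sqrt n}$. The first case occurs exactly when $V$ is, modulo a nilpotent ideal, a commutative algebra of finite type. No Virasoro element, invariant form or simplicity is assumed. If infinitely many relations are allowed, then the growth $\exp(n^{\alpha+o(1)})$ occurs for every $0<\alpha<1/2$.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Let $V=\bigoplus_{n\geq 0}V_n$ be a graded vertex algebra with $V_0=\C\1$ and finite-dimensional weight spaces, and set $\gamma_V(n)=\dim V_0+\dots+\dim V_n$. In practice, $V$ is described by a finite amount of data: some generating fields, their operator product expansions, and a list of null fields. Two kinds of outcome are familiar. For affine, Virasoro and $W$-algebras, $\log\gamma_V(n)$ has the order of magnitude of $\sqrt n$. For a commutative algebra of finite type with a derivation, $\gamma_V$ is bounded by a polynomial. One would like to know what lies in between, and what the small vertex algebras look like.

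In \cite{D}, D'Andrea studied {\em finite} vertex algebras, i.e., those that are finitely generated over the translation operator; in the graded case, they have at most linear growth. He proved that their nonzero root spaces are abelian ideals. D'Andrea and Marchei \cite{DM} deduced a root space decomposition for finite vertex algebras, and pointed out how little is known on vertex algebras of low growth in general. Omirov and Tan \cite{OT} have since proved inner conjugacy of the Cartan subalgebras occurring in this decomposition. All of these results rest on the theory of finite Lie conformal algebras, which is not available beyond linear growth. At the other end, a nonzero Virasoro element forces growth of order at least $e^{c\sqrt n}$, and finer information is known in unitary conformal field theory, see \cite{HY}.

The main result of this paper is that nothing lies in between. If $V$ is strongly finitely generated and finitely presented, then either $V$ has polynomial growth, or
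$$e^{c\sqrt n}\leq \gamma_V(n)\leq e^{C\sqrt n}$$
for suitable $c,C>0$ and all large $n$. Moreover, growth is polynomial if and only if $V$ is, modulo a nilpotent ideal, a commutative algebra of finite type. The statement may be compared with Grigorchuk's theorem \cite{G} that a finitely generated residually-$p$ group growing more slowly than $e^{\sqrt n}$ has polynomial growth.\\

We begin with {\em root vectors}, by which we mean eigenvectors, with nonzero eigenvalue, of the zero mode of some element $x$ of positive weight. We show that a single non-nilpotent root vector forces $\gamma_V(n)\geq e^{c\sqrt n}$. If the field of $x$ commutes with itself, it even forces $V$ to be as large as a free boson, and this is optimal. Thus nilpotence of root spaces holds far beyond finite vertex algebras. The proof places copies of the root vector at many points of the complex plane, and reads off their positions by means of $x$. Acting on one point at a time through interpolating polynomials is a standard device in the theory of conformal blocks \cite{FB}. What matters here is that the cost of this reading does not depend on the weight of the state being read, over which we have no control.

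We then turn to structure theory. Let $V_+$ be the sum of the components of positive weight. If $V_+$ is not an ideal, there is a non-nilpotent root vector. If it is an ideal and $V_+/V_+^2$ is infinite-dimensional, then a finitely presented $V$ maps onto one of the free vertex algebras of Roitman \cite{R}. In the remaining case we prove that the intersection of the powers of $V_+$ is generated by finitely many root vectors, and that the quotient by this ideal has polynomial growth. The resulting trichotomy is Theorem \ref{trichotomy}, and the growth alternative is Theorem \ref{alternative}. We end by showing that both fail for infinitely presented algebras.

Some natural questions are left open. Unlike \cite{D, DM}, we use the grading throughout. Strong finite generation is only needed to bound $\gamma_V$ from above, and we do not know if the polynomial bound survives without it. Finally, the constant $c$ may be arbitrarily small, and we do not know if it can be chosen uniformly for all simple $V\neq\C\1$.

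\section{Preliminaries on vertex algebras}

All vector spaces are over $\C$. We refer to \cite{K, LL} for the definition of a vertex algebra, and write $\1$ for the vacuum, $T$ for the translation operator, and $Y(a,z)=\sum_{p\in\Z}a_{(p)}z^{-p-1}$. The operators $a_{(p)}$ are the {\em modes} of $a$.

\subsection{Positive vertex algebras and their growth}
A vertex algebra is {\em positive} if it is endowed with a grading $V=\bigoplus_{n\geq0}V_n$ by finite-dimensional spaces, such that $V_0=\C\1$ and
$$\wt (a_{(p)}b)=\wt a+\wt b-p-1$$
for all homogeneous $a,b$. We set $V_+=\bigoplus_{n>0}V_n$ and $\gamma_V(n)=\dim V_{\leq n}$. We say that $V$ has {\em polynomial growth} if $\gamma_V(n)=O(n^d)$ for some $d$. The (lower) {\em effective central charge} of $V$ is
$$\ceff(V)=\frac{3}{2\pi^2}\,\liminf_{n\to\infty}\frac{(\log\gamma_V(n))^2}{n}.$$
By the Hardy--Ramanujan formula, a polynomial ring with one variable in each of the weights $h,h+1,h+2,\dots$ has $\ceff=1$. Notice that $\ceff(V)>0$ if and only if $\gamma_V(n)\geq e^{c\sqrt n}$ for some $c>0$ and all large $n$.

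We will use the identities
\begin{align}
[a_{(p)},b_{(q)}]&=\sum_{j\geq0}\binom pj (a_{(j)}b)_{(p+q-j)},\label{comm}\\
(a_{(p)}b)_{(q)}&=\sum_{j\geq0}(-1)^j\binom pj\bigl(a_{(p-j)}b_{(q+j)}-(-1)^pb_{(p+q-j)}a_{(j)}\bigr).\label{iter}
\end{align}
In the opposite direction, \cite[Proposition 4.5.7]{LL} shows that, for every finite-dimensional subspace $E\subset V$,
\begin{equation}\label{assoc}
a_{(p)}b_{(q)}|_E\ \in\ \sum_{r\in\Z}\C\,(a_{(r)}b)_{(p+q-r)}|_E.
\end{equation}
A vertex algebra is {\em commutative} if $a_{(p)}=0$ for all $a$ and all $p\geq0$. It is enough that $a_{(p)}b=0$ for all $p\geq 0$ and all $a,b$ in a generating set. In this case $ab=a_{(-1)}b$ is a commutative associative product, and $T$ is a derivation. A commutative vertex algebra is {\em of finite type} if it is finitely generated as an associative algebra.

\subsection{Ideals and nilpotence}
If $A,B$ are $\C[T]$-submodules of $V$, let $A\cdot B$ be the span of all $a_{(p)}b$, where $a\in A$, $b\in B$, $p\in\Z$. It is again a $\C[T]$-submodule, and $A\cdot B=B\cdot A$ by skew-symmetry. Formula \eqref{assoc} gives $A\cdot(B\cdot C)\subset(A\cdot B)\cdot C$, and commutativity gives the opposite inclusion. Hence this product is associative; see also \cite{BK, D}.

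An {\em ideal} is a $\C[T]$-submodule $J$ such that $V\cdot J\subset J$. Products of ideals are ideals. We write $J^k$ for the product of $k$ copies of $J$, and call $J$ {\em nilpotent} if $J^k=0$ for some $k$. An element $b$ is {\em nilpotent} if $Y(b,z_1)\cdots Y(b,z_k)\1=0$ for some $k$.

\begin{lemma}\label{nilideal}
An ideal generated by finitely many nilpotent elements is nilpotent.
\end{lemma}
\begin{proof}
Set $B=\C[T]b$. The ideal generated by $b$ is $V\cdot B$, and $(V\cdot B)^k=V\cdot B^k$. As $B^k$ is spanned by the coefficients of $Y(b,z_1)\cdots Y(b,z_k)\1$, a nilpotent element generates a nilpotent ideal. A finite sum of nilpotent ideals is nilpotent, since the product is commutative and associative.
\end{proof}

\subsection{Generators and relations}
Let $V$ be positive, and let $S\subset V_+$ be a set of homogeneous elements. A {\em word} of length $k$ with letters in $S$ is an element
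$$a^1_{(p_1)}\cdots a^k_{(p_k)}\1,\qquad a^i\in S,\quad p_i\in\Z.$$
By \eqref{iter}, a mode of a word acts on any given vector as a finite linear combination of products of modes of its letters, each letter being used once. In particular, $S$ generates $V$ if and only if these words span $V$. We say that $V$ is {\em strongly finitely generated} if, for some finite $S$, it is spanned by the words in which all $p_i$ are negative.

A {\em relation} is a linear combination of formal iterated products of elements of $S\cup\{\1\}$ which vanishes in $V$. We say that $V$ is {\em finitely presented} if it has a finite generating set $S$ and a finite set of relations with the following property: every weight-preserving map from $S$ to a positive vertex algebra $W$ which respects these relations extends to a homomorphism $V\to W$.

\begin{rem}
In a positive vertex algebra, $a_{(p)}b=0$ as soon as $p\geq\wt a+\wt b$. Hence prescribing orders of locality, or the full operator product expansions, of finitely many generators amounts to imposing finitely many relations. In particular, a positive vertex algebra defined by a finite table of operator product expansions and finitely many null fields is strongly finitely generated and finitely presented.
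\end{rem}

\begin{ex}\label{free}
Let $K>0$ be an even integer, and let $\F_K$ be the subalgebra generated by $e=e^\alpha$ in the vertex algebra of the lattice $\Z\alpha$, where $(\alpha|\alpha)=K$. It is the free vertex algebra on one generator $e$ subject to $e_{(p)}e=0$ for $p\geq-K$, see \cite{R}. It is graded by the degree in $e$, and becomes positive if we give $e$ any weight $h\geq1$. The component of degree $m$ then has graded dimension \cite{FS, R, MP}
\begin{equation}\label{character}
\frac{q^{\,hm+Km(m-1)/2}}{(1-q)(1-q^2)\cdots(1-q^m)}.
\end{equation}
There are $\binom{2m}{m}$ partitions fitting in an $m\times m$ square, so that
\begin{equation}\label{freegrowth}
\dim\,(\text{degree $m$ part of }\F_K)_{\leq hm+Km^2/2+m^2}\ \geq\ \binom{2m}m.
\end{equation}
Thus $\ceff(\F_K)>0$. The lattice vertex algebra is simple, so Lemma \ref{nilideal} shows that $\F_K$ has no nonzero nilpotent elements.
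\end{ex}

\subsection{Correlation functions}
Let $V$ be positive. Set $V'=\bigoplus_nV_n^*$ and $\overline V=\prod_nV_n$. Modes of elements of $V$ act on $\overline V$. The following facts are standard, see \cite[Section 4.5]{FB}. If $a^1,\dots,a^k\in V$ and $\phi\in V'$, then
$$\langle\phi,Y(a^1,z_1)\cdots Y(a^k,z_k)\1\rangle$$
is the expansion, in the domain $|z_1|>\dots>|z_k|$, of a rational function which is invariant under permutations of the pairs $(a^i,z_i)$. This function becomes a polynomial upon multiplication by $\prod_{i<j}(z_i-z_j)^{N_{ij}}$, provided that $N_{ij}\geq 0$ and $a^i_{(p)}a^j=0$ for $p\geq N_{ij}$. Evaluating it at distinct complex numbers $\zeta_i$, for all $\phi$, defines an element
$$a^1(\zeta_1)\cdots a^k(\zeta_k)\in\overline V.$$

Fix such an element $\Psi=a^1(\zeta_1)\cdots a^k(\zeta_k)$, choose $x\in V$, and consider the rational function
$$\Phi(w_1,\dots,w_m)=\langle\phi,\,x(w_1)\cdots x(w_m)\,a^1(\zeta_1)\cdots a^k(\zeta_k)\rangle.$$
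Comparing coefficients of monomials in the $w_i$, which are rational functions of the $\zeta_j$, gives two descriptions of $\Phi$.
\begin{itemize}
\item[(E1)] Its expansion in the domain $|w_1|>\dots>|w_m|>\max|\zeta_j|$ is
$$\langle\phi,Y(x,w_1)\cdots Y(x,w_m)\Psi\rangle.$$
\item[(E2)] If all $\zeta_j$ are nonzero, its expansion in the domain $\min|\zeta_j|>|w_1|>\dots>|w_m|$ is $\ell\bigl(Y(x,w_1)\cdots Y(x,w_m)\1\bigr)$, where $\ell:V\to\C$ is given by
$$\ell(v)=\langle\phi,\,a^1(\zeta_1)\cdots a^k(\zeta_k)\,v(0)\rangle.$$
\end{itemize}
If $f$ is a polynomial, set $x(f)=\Res_wf(w)Y(x,w)$. Then $x(f)\1=0$, and \eqref{comm} gives
\begin{equation}\label{ward}
x(f)\Psi=\sum_{i=1}^k\sum_{j\geq0}\frac{f^{(j)}(\zeta_i)}{j!}\;a^1(\zeta_1)\cdots(x_{(j)}a^i)(\zeta_i)\cdots a^k(\zeta_k).
\end{equation}

\section{Nilpotence of root vectors}

In this section $V$ is an arbitrary positive vertex algebra. It need not be finitely generated.

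\subsection{Zero modes}
The {\em zero mode} of a homogeneous element $a$ is the weight-preserving operator $o(a)=a_{(\wt a-1)}$; we extend $o$ to $V$ by linearity. Notice that $o(\1)$ is the identity, whereas $o(V_+)\1=0$. Since $o(Ta)=-(\wt a)\,o(a)$, every operator in $o(V_+)$ is the zero mode of a homogeneous element of $V_+$.

A {\em root vector} is a nonzero homogeneous element $b\in V$ such that $o(x)b=\lambda b$ for some $x\in V_+$ and some $\lambda\neq0$. We may, and will, assume that $x$ is homogeneous and $\lambda=1$.

\begin{lemma}\label{zeromodes}
Let $a,b\in V$ be homogeneous, and assume that $X=a_{(p)}b_{(q)}$ preserves weights and kills $\1$. Then, for every $n$, there exists $x\in V_+$ such that $X=o(x)$ on $V_{\leq n}$. In particular, the restrictions to $V_n$ of the operators in $o(V_+)$ form an associative algebra.
\end{lemma}
\begin{proof}
By \eqref{assoc}, $X$ agrees on $V_{\leq n}$ with $o(x)$ for some $x\in V$. The component of $x$ of weight zero is $o(x)\1=X\1=0$.
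\end{proof}

\begin{lemma}\label{notideal}
If $V_+$ is not an ideal, then $V$ has a non-nilpotent root vector.
\end{lemma}
\begin{proof}
As $V_+$ is stable under $T$, there are homogeneous $a,b\in V_+$ such that $a_{(p)}b=\1$, where $p=\wt a+\wt b-1\geq0$. The operator $b_{(-1)}a_{(p)}$ preserves weights, kills $\1$ and fixes $b$. By Lemma \ref{zeromodes}, $b$ is a root vector. The ideal it generates is $V$, so $b$ is not nilpotent by Lemma \ref{nilideal}.
\end{proof}

\subsection{A lower bound on growth}

\begin{thm}\label{roots}
Let $b$ be a non-nilpotent root vector, with $o(x)b=b$. Choose $N$ so that $x_{(p)}x=x_{(p)}b=0$ for all $p\geq N$. Then
$$\gamma_V(2Nm^2)\geq\binom{2m}{m}$$
for every $m\geq1$. In particular, if $\ceff(V)=0$ then all root vectors of $V$ are nilpotent.
\end{thm}
\begin{proof}
Let $h=\wt x$. As $x_{(h-1)}b=b$, we have $N\geq h$. In what follows, $A$ and $B$ range over the subsets of $\{1,\dots,2m\}$ with $m$ elements. Since $b$ is not nilpotent, some correlation function of $m$ copies of $b$ is a nonzero rational function. We may then choose distinct nonzero $\zeta_1,\dots,\zeta_{2m}\in\C$ so that
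$$\Psi_A=\prod_{j\in A}b(\zeta_j)\in\overline V$$
is nonzero for all $A$. Let $n_A$ be the least weight in which $\Psi_A$ has a nonzero component, and choose $\phi_A\in V_{n_A}^*$ such that $\langle\phi_A,\Psi_A\rangle=1$. Set
$$\Phi_A(w_1,\dots,w_m)=\Bigl\langle\phi_A,\,x(w_1)\cdots x(w_m)\prod_{j\in A}b(\zeta_j)\Bigr\rangle,$$
and let $\ell_A:V\to\C$ be the corresponding functional, as in (E2). We will show that the restrictions of the $\ell_A$ to $V_{\leq2Nm^2}$ are linearly independent.\\

First of all, the functions $\Phi_A$ are linearly independent. Indeed, choose polynomials $f_1,\dots,f_{2m}$ satisfying
\begin{equation}\label{interp}
f_i(w)\equiv\delta_{ij}\,(w-\zeta_j)^{h-1}\mod(w-\zeta_j)^N
\end{equation}
for all $j$. By \eqref{ward}, $x(f_i)\Psi_A$ equals $\Psi_A$ if $i\in A$, and vanishes otherwise. If $B=\{i_1,\dots,i_m\}$, and we expand $\Phi_A$ as in (E1), we obtain
$$\Res_{w_1,\dots,w_m}f_{i_1}(w_1)\cdots f_{i_m}(w_m)\,\Phi_A=\langle\phi_A,x(f_{i_1})\cdots x(f_{i_m})\Psi_A\rangle=\delta_{AB}.$$

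Next, we bound degrees. Set
$$\Delta=\prod_{1\leq i<j\leq m}(w_i-w_j)^N,\qquad Q=\prod_{i=1}^m\prod_{j=1}^{2m}(w_i-\zeta_j)^N,$$
so that all $P_A=Q\,\Delta\,\Phi_A$ are polynomials. The coefficient in $Y(x,w_1)\cdots Y(x,w_m)$ of a monomial of total degree $s$ raises weights by $s+mh$. As $\Psi_A$ has no components of weight less than $n_A$, only monomials of total degree $s\leq-mh$ occur in the expansion (E1) of $\Phi_A$. Therefore
$$\deg P_A\leq D,\qquad\text{where } D=\deg\Delta+2Nm^2-mh.$$
Notice that $D$ does not involve $n_A$.

Assume now that $\sum_Ac_A\ell_A$ vanishes on $V_{\leq2Nm^2}$. By (E2), the Taylor series of $\sum_Ac_A\Delta\,\Phi_A$ at the origin is obtained by applying this functional to
$$\Delta\,Y(x,w_1)\cdots Y(x,w_m)\1\in V[[w_1,\dots,w_m]].$$
In the latter series, the coefficient of a monomial of degree $s$ has weight $s-\deg\Delta+mh$, which is at most $2Nm^2$ whenever $s\leq D$. Hence $\sum_Ac_A\Delta\,\Phi_A$ vanishes at the origin to order greater than $D$, and so does its multiple $\sum_Ac_AP_A$. Being a polynomial of degree at most $D$, the latter is zero. We conclude that $\sum_Ac_A\Phi_A=0$, so that all $c_A$ vanish.
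\end{proof}

\subsection{The self-commuting case}
The bound in Theorem \ref{roots} depends on $N$. When the field $Y(x,z)$ commutes with itself, it can be replaced by an absolute one.

\begin{thm}\label{boson}
Let $b$ be a non-nilpotent root vector, with $o(x)b=b$, and assume that $x_{(p)}x=0$ for all $p\geq0$. Then the elements $T^jx$, $j\geq0$, are algebraically independent in the commutative subalgebra generated by $x$. In particular, $\ceff(V)\geq1$.
\end{thm}
\begin{proof}
Assume that $P(x,Tx,\dots,T^dx)=0$, where $P$ is a nonzero polynomial with coefficients in a countable subfield $\mathbb K\subset\C$. Set $k=d+1$. We may choose $\zeta_1,\dots,\zeta_k\in\C$, algebraically independent over $\mathbb K$, so that $\Psi=b(\zeta_1)\cdots b(\zeta_k)\neq0$. We first construct a rational function $r(w)$, whose poles are exactly the $\zeta_i$, satisfying
\begin{equation}\label{ode}
P(r,r',\dots,r^{(d)})=0.
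\end{equation}

Let $N$ be as in Theorem \ref{roots}. Set $g(w)=\prod_i(w-\zeta_i)^N$ and write $g(w)Y(x,w)=\sum_{j\in\Z}X_jw^j$. The $X_j$ are finite linear combinations of modes of $x$, hence commuting operators on $\overline V$. By (E1), $X_j\Psi=0$ for $j<0$. If instead $j\geq kN$, then $X_j$ is a sum of operators that strictly raise weights.

Let $\mathcal B$ be the unital algebra generated by the $X_j$, $j\geq0$, and let $n$ be the least weight in which some element of $\mathcal B\Psi$ has a nonzero component. Choose $\phi\in V_n^*$ not vanishing on $\mathcal B\Psi$, and set $\theta(u)=\langle\phi,u\Psi\rangle$ for $u\in\mathcal B$. Then
$$\mathfrak b=\{u\in\mathcal B\mid\theta(\mathcal Bu)=0\}$$
is a proper ideal, which contains $X_j$ for all $j\geq kN$ by minimality of $n$. Thus $\mathcal B/\mathfrak b$ is a nonzero finitely generated commutative algebra, and there is a homomorphism $\chi:\mathcal B\to\C$ vanishing on $\mathfrak b$. Set
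$$R(w)=\frac1{g(w)}\sum_{j=0}^{kN-1}X_jw^j,\qquad r(w)=\chi(R(w)).$$
For every $u\in\mathcal B$ we have $\phi\circ u\in V'$, and (E1) gives
$$\langle\phi\circ u,\,x(w_1)\cdots x(w_m)\,b(\zeta_1)\cdots b(\zeta_k)\rangle=\theta\bigl(uR(w_1)\cdots R(w_m)\bigr).$$
The normally ordered product of commuting fields is their ordinary product. Hence the correlation function of a monomial in the $T^jx$ is obtained from the above by differentiating and setting $w_1=\dots=w_m=w$. It follows that $\theta\bigl(uP(R,R',\dots,R^{(d)})\bigr)=0$ for all $u$. In other words, $P(R,R',\dots,R^{(d)})\in\mathfrak b\otimes\C(w)$, which proves \eqref{ode}.

If $f_i$ is as in \eqref{interp}, then $f_iR$ has no poles other than $\zeta_i$, and $x(f_i)\Psi=\Psi$. Therefore $\theta(u\Res_{w=\zeta_i}f_iR)=\theta(u)$ for all $u$, whence $\Res_{w=\zeta_i}f_ir=1$. So $r$ does have a pole at each $\zeta_i$.\\

We may now replace $P$ by a nonzero polynomial in $\mathbb K[y_0,\dots,y_d]$ of least total degree satisfying \eqref{ode}. Then the linear differential equation
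$$\sum_{j=0}^d\frac{\partial P}{\partial y_j}(r,r',\dots,r^{(d)})\;y^{(j)}=0$$
is nontrivial, so it has at most $d$ linearly independent solutions in $\C(w)$. Choose derivations $D_1,\dots,D_k$ of $\C$ over $\mathbb K$ such that $D_i\zeta_j=\delta_{ij}$, and extend them to $\C(w)$ by $D_iw=0$. They commute with $d/dw$, hence all $D_ir$ solve this equation. The pole of $D_ir$ at $\zeta_j$ has greater order than that of $r$ if and only if $i=j$. We have found $d+1$ linearly independent solutions, a contradiction.
\end{proof}

\subsection{Commutators}
We will also need a simpler variant of the argument in Theorem \ref{roots}.

\begin{lemma}\label{commutators}
Assume that $V$ has polynomial growth. If $a,b\in V$ are homogeneous and $p\geq0$, then $u=a_{(p)}b$ is nilpotent.
\end{lemma}
\begin{proof}
Let $\gamma_V(n)=O(n^d)$, and assume that $\langle\phi,Y(u,z_1)\cdots Y(u,z_m)\1\rangle\neq0$ for some $\phi\in V_\nu^*$. We show that $m\leq d$. Choose $N>p$ so that $a_{(j)}b=a_{(j)}u=0$ for $j\geq N$. Given $k\geq m$, choose distinct $\zeta_1,\dots,\zeta_k$ such that $\langle\phi,\prod_{j\in A}u(\zeta_j)\rangle\neq0$ for all subsets $A\subset\{1,\dots,k\}$ with $m$ elements. There are polynomials $f_i$ of degree less than $kN$ satisfying $f_i\equiv\delta_{ij}(w-\zeta_j)^p$ modulo $(w-\zeta_j)^N$ for all $j$. If $A,B$ both have $m$ elements, then \eqref{ward} gives
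$$\prod_{i\in B}a(f_i)\ \prod_{j\in A}b(\zeta_j)=\delta_{AB}\prod_{j\in A}u(\zeta_j).$$
Hence the functionals $\phi\circ\prod_{i\in B}a(f_i)\in V'$ are linearly independent. Each $a(f_i)$ lowers weights by at most $kN$, so these functionals vanish in weights greater than $\nu+mkN$. Thus $\binom km\leq\gamma_V(\nu+mkN)$ for all $k$, and $m\leq d$.
\end{proof}

\section{Structure of finitely presented vertex algebras}

This section is devoted to the proof of the following two statements.

\begin{thm}\label{alternative}
Let $V$ be a positive vertex algebra which is strongly finitely generated and finitely presented. Then exactly one of the following holds.
\begin{itemize}
\item $V$ has polynomial growth, and has a nilpotent graded ideal $J$ such that $V/J$ is commutative of finite type.
\item There exist $c,C>0$ such that $e^{c\sqrt n}\leq\gamma_V(n)\leq e^{C\sqrt n}$ for all large $n$.
\end{itemize}
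\end{thm}

\begin{thm}\label{trichotomy}
Let $V$ be a finitely presented positive vertex algebra. Then at least one of the following holds.
\begin{itemize}
\item[(a)] $V$ has a nilpotent graded ideal $J$ such that $V/J$ is commutative of finite type.
\item[(b)] $V$ has a non-nilpotent root vector.
\item[(c)] $V$ maps onto the free vertex algebra $\F_K$, by a weight-preserving homomorphism, for all large even $K$.
\end{itemize}
Each of {\rm (b)} and {\rm (c)} implies $\ceff(V)>0$, and is incompatible with {\rm (a)}.
\end{thm}

If $V_+$ is not an ideal, then (b) holds by Lemma \ref{notideal}. In the next two subsections we therefore assume that $I=V_+$ is an ideal, and argue according to the dimension of $I/I^2$.

\subsection{The case where $I/I^2$ is infinite-dimensional}

\begin{prop}\label{large}
If $V$ is finitely presented and $\dim I/I^2=\infty$, then {\rm (c)} holds.
\end{prop}
\begin{proof}
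Fix a finite presentation of $V$, with generating set $S$. The graded $\C[T]$-module $I/I^2$ is generated by $S$. As it is infinite-dimensional, it has a graded quotient $\C[T]e$ which is free of rank one. Let $h=\wt e$, and identify $\C[T]e$ with the component of degree one of $\F_K$. Define a linear map $\pi:V\to\F_K$ by $\pi(\1)=\1$ and by the composition $I\to I/I^2\to\C[T]e$. It preserves weights and commutes with $T$.

Let $\rho$ be an upper bound for the weights of all iterated products occurring in the defining relations, including the intermediate ones, and let $K\geq\rho$. We claim that
$$\pi(a_{(p)}b)=\pi(a)_{(p)}\pi(b)$$
whenever $a,b$ are homogeneous and $\wt a+\wt b-p-1\leq\rho$. If $a$ or $b$ equals $\1$, this holds because $\pi$ commutes with $T$. If $a,b\in I$, the left-hand side vanishes by construction. The right-hand side vanishes too, as by \eqref{character} the component of degree two of $\F_K$ begins in weight $2h+K>\rho$.

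By induction on the number of factors, each iterated product occurring in the relations is mapped by $\pi$ to the same product of the elements $\pi(s)$, $s\in S$. These elements thus satisfy the defining relations, and $s\mapsto\pi(s)$ extends to a homomorphism $V\to\F_K$. It is surjective, since the $\pi(s)$ generate the $\C[T]$-module $\C[T]e$.
\end{proof}

\subsection{The case where $I/I^2$ is finite-dimensional}
Set $I^\infty=\bigcap_kI^k$. It is a graded ideal, and it contains every root vector, as $b=o(x)^kb$ for all $k$. We are going to show that it is generated by root vectors. It thus plays the role that the stable term of the central series plays in \cite{DM}.

\begin{prop}\label{stable}
Assume that $V$ is finitely generated and $\dim I/I^2=r<\infty$. Then:
\begin{itemize}
\item[(i)] $\gamma_{V/I^\infty}(n)\leq(n+1)^r$;
\item[(ii)] $I^\infty$ is a finitely generated ideal, and $I\cdot I^\infty=I^\infty$;
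\item[(iii)] $I^\infty$ is generated by finitely many root vectors.
\end{itemize}
\end{prop}
\begin{proof}
(i) The vertex algebra $G=V/I\oplus I/I^2\oplus I^2/I^3\oplus\cdots$ is generated by $E=I/I^2$. As $E$ is graded and finite-dimensional, $T$ is nilpotent on it. So, for $a\in E$, some derivative of the field $Y(a,z)$ of $G$ vanishes, and $Y(a,z)$ contains no negative powers of $z$. Hence $G$ is commutative. As $TE\subset E$, it is generated by $E$ as an associative algebra.

Let $x^1,\dots,x^r\in I$ be homogeneous liftings of a basis of $E$, and call {\em monomials} the words
$$x^{i_1}_{(-1)}\cdots x^{i_k}_{(-1)}\1,\qquad i_1\leq\dots\leq i_k.$$
We have seen that the monomials of length $k$ span $I^k/I^{k+1}$. As the sequence $I^k$ stabilizes in each weight, the monomials span $V/I^\infty$, and those of length at least two span $I^2/I^\infty$. There are at most $(n+1)^r$ monomials of weight at most $n$.\\

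(ii) Let $S$ be a finite generating set of $V$. By the above, we may write
$$s=P_s+y_s\quad(s\in S),\qquad x^i_{(j)}x^l=P_{ijl}+y_{ijl}\quad(j\geq0),$$
where the $y$'s lie in $I^\infty$, the $P$'s are linear combinations of monomials, and all terms in each equation have the same weight. We may assume that only monomials of length at least two occur in $P_{ijl}$. Only finitely many of the $y$'s are nonzero; let $M\subset I^\infty$ be the ideal they generate. We will prove that
\begin{equation}\label{deep}
I^k\subset I\cdot M+V_{\geq k}\qquad\text{for all }k\geq3.
\end{equation}
As all these spaces are graded, this gives $I^\infty\subset I\cdot M\subset M\subset I^\infty$, and (ii) follows.

The $x$'s and the $y$'s generate $V$, so $I^k$ is spanned by words of length at least $k$ in these letters. A word of length at least two containing some letter $y$ lies in $I\cdot M=M\cdot I$. It is then enough to show that every word of length $k\geq3$ in the $x$'s lies in $Z_k=I\cdot M+V_{\geq k}$. We do so for all $k\geq3$ simultaneously, by induction on the sum $\sigma$ of the weights of the letters.

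By \eqref{comm}, exchanging two adjacent modes, of $x^i$ and $x^l$ say, changes the word by terms in which they are replaced by a single mode of $y_{ijl}$ or of $P_{ijl}$. Terms of the first kind are words of length $k-1\geq2$ containing a letter $y$, so they lie in $I\cdot M$. Terms of the second kind expand, by \eqref{iter}, into words in the $x$'s of length at least $k$, whose letters have total weight $\sigma-j-1$. They lie in $Z_k$ by induction. We may thus permute the modes freely modulo $Z_k$. If one of them has a nonnegative index, we move it to the right, where it kills $\1$. Otherwise, the word has weight at least $\sigma\geq k$. This proves \eqref{deep}.\\

(iii) Let $L\subset I^\infty$ be the ideal generated by all root vectors. By (ii), it suffices to show that $L=I^\infty$. Assume not. Again by (ii), there is a least integer $d$ such that $I^\infty$ is generated by $L$ and $I^\infty_{\leq d}$. Let $L'$ be the ideal generated by $L$ and $I^\infty_{<d}$, and set $U=I^\infty/L'$. Then $U_d\neq0$, whereas $U_n=0$ for $n<d$. Moreover,
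$$I^\infty=I\cdot I^\infty=I\cdot\bigl(L'+V\cdot\C[T]I^\infty_d\bigr)\subset L'+I\cdot\C[T]I^\infty_d.$$
As $a_{(p)}T=Ta_{(p)}+pa_{(p-1)}$, the space $U$ is spanned by elements $T^ia_{(p)}u$, where $a\in I$ is homogeneous and $u\in U_d$. Those of weight $d$ with $i>0$ vanish, since $U$ is zero in lower weights. Hence $U_d=o(I)U_d$.

By Lemma \ref{zeromodes}, the operators in $o(I)$ induce an associative algebra of endomorphisms of $U_d$. We have just seen that it is not nilpotent. Being finite-dimensional, it contains a non-nilpotent element, so some $o(x)$, $x\in I$, has a nonzero eigenvalue on $U_d$. Let $\epsilon$ be the projection of $V_d$ onto the sum of the generalized eigenspaces of $o(x)$ with nonzero eigenvalue, along the generalized kernel. It is a polynomial in $o(x)$ without constant term, so it agrees on $V_d$ with $o(x')$ for some $x'\in I$. All nonzero elements of $\epsilon I^\infty_d$ are then root vectors, and lie in $L'$. This contradicts $\epsilon U_d\neq0$.
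\end{proof}

\subsection{Nilpotent extensions}
We recall a construction of Li \cite{L}. Let $F^pV$ be the span of all elements $a^1_{(-n_1-1)}\cdots a^k_{(-n_k-1)}\1$, where $a^i\in V$, $n_i\geq0$ and $\sum n_i\geq p$. Then $\operatorname{gr}V=\bigoplus_pF^pV/F^{p+1}V$ is a commutative associative algebra with a derivation, under the operations induced by $a_{(-1)}b$ and $T$. If $V$ is strongly generated by $s_1,\dots,s_r$, then $\operatorname{gr}V$ is generated as an algebra by the classes of the $T^js_i$. The filtration is finite on each $V_n$, so $V$ and $\operatorname{gr}V$ have the same graded dimension.

\begin{lemma}\label{extension}
Let $V$ be a strongly finitely generated positive vertex algebra. Then $\gamma_V(n)\leq e^{C\sqrt n}$ for some $C$. If $J$ is a nilpotent graded ideal and $V/J$ has polynomial growth, then so does $V$.
\end{lemma}
\begin{proof}
The algebra $\operatorname{gr}V$ is a quotient of a graded polynomial ring $P$ having at most $r$ variables in each positive weight. This proves the first claim.

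Let $J^k=0$. With respect to the induced filtration, $\operatorname{gr}J$ is an ideal of $\operatorname{gr}V$ whose $k$-th power vanishes. If $\mathfrak a\subset P$ is its preimage, then $P/\mathfrak a$ has the same graded dimension as $V/J$, and $\operatorname{gr}V$ is a quotient of $P/\mathfrak a^k$.

Order the monomials of $P$ lexicographically. Call a monomial {\em leading} if it is the largest monomial of some element of $\mathfrak a$ of homogeneous weight, and {\em standard} otherwise. Standard monomials form a basis of $P/\mathfrak a$, and $P/\mathfrak a^k$ is spanned by the monomials that are not divisible by a product of $k$ leading ones. Given such a monomial, divide it repeatedly by a leading divisor which is minimal under divisibility. After at most $k-1$ steps we reach a standard monomial. As each minimal leading monomial is the product of a standard monomial and a variable, we obtain
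$$\gamma_V(n)\leq\gamma_{V/J}(n)^k\,(1+rn)^{k-1}.\qedhere$$
\end{proof}

\subsection{Proof of the main statements}

\begin{proof}[Proof of Theorem \ref{trichotomy}]
Assume that neither (b) nor (c) holds. By Lemma \ref{notideal}, $I=V_+$ is an ideal, and by Proposition \ref{large}, $I/I^2$ is finite-dimensional. By Proposition \ref{stable}, $I^\infty$ is generated by finitely many root vectors. They are nilpotent by assumption, so $I^\infty$ is a nilpotent ideal by Lemma \ref{nilideal}.

The quotient $V/I^\infty$ has polynomial growth. Let $S$ be a finite generating set of $V$. By Lemmas \ref{commutators} and \ref{nilideal}, the finitely many nonzero elements $s_{(p)}s'$, where $s,s'\in S$ and $p\geq0$, generate a nilpotent ideal of $V/I^\infty$. Its preimage $J\subset V$ is a nilpotent graded ideal, and $V/J$ is commutative. The augmentation ideal $\mathfrak m=I/J$ of this graded algebra satisfies $\dim\mathfrak m/\mathfrak m^2\leq\dim I/I^2<\infty$, so $V/J$ is of finite type. Thus (a) holds.

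Each of (b) and (c) implies $\ceff(V)>0$, by Theorem \ref{roots} and Example \ref{free} respectively. Finally, assume (a). Then $o(V_+)$ acts trivially on the commutative algebra $V/J$, so all root vectors lie in $J$ and are nilpotent. Moreover, every homomorphism $V\to\F_K$ kills $J$, as $\F_K$ has no nonzero nilpotent elements. If it preserves weights, its image has polynomial growth, and cannot be all of $\F_K$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{alternative}]
In case (a) of Theorem \ref{trichotomy}, $V/J$ has polynomial growth, and so does $V$ by Lemma \ref{extension}. In the other cases $\ceff(V)>0$, and the upper bound is again given by Lemma \ref{extension}.
\end{proof}

\begin{cor}
Let $V$ be a finitely presented positive vertex algebra with no nonzero nilpotent elements. If $\ceff(V)=0$, then $V$ is commutative of finite type.
\end{cor}

\begin{rem}
Finiteness of the set of relations has only been used in Proposition \ref{large}. Hence Theorem \ref{alternative} holds for every strongly finitely generated positive vertex algebra that does not map onto the finite vertex algebra $\C\1\oplus\C[T]e$, in which $\C[T]e$ is a free $\C[T]$-module and $Y(e,z)e=0$.
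\end{rem}

\section{Examples}

\subsection{Sharpness of the statements}

\begin{ex}
The nilpotent ideal in Theorem \ref{alternative} cannot be dispensed with. Consider the finite vertex algebra $V=\C[x]\oplus\C[T]b$ constructed in \cite{DM}. Here $\C[x]$ is a commutative subalgebra, and
$$Tx=-x^2,\qquad Y(x,z)b=z^{-1}b,\qquad Y(b,z)b=0.$$
It is noncommutative, and becomes positive if we give $x$ and $b$ weight one. It is finitely presented by the relations
$$x_{(0)}x=x_{(1)}x=x_{(1)}b=0,\qquad x_{(0)}b=b,\qquad Tx=-x_{(-1)}x.$$
Indeed, assume these, and set $\xi_j=x_{(-j-1)}$. The $\xi_j$ commute, and the last relation gives $(j+2)\xi_jb=-\sum_{i=0}^{j-1}\xi_i\xi_{j-1-i}b$ for $j\geq0$. Hence $Y(x,z)b=z^{-1}b$. By (E2), $x(w)b(\zeta)b(0)=w^{-1}b(\zeta)b(0)$. So $x_{(1)}$ kills $b(\zeta)b(0)$ by (E1), and multiplies it by $\zeta$ by \eqref{ward}. Thus $Y(b,z)b=0$. In this example $I^\infty=\C[T]b$ is generated by the root vector $b$.
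\end{ex}

\begin{ex}\label{small}
The constant $c$ in Theorem \ref{alternative} must depend on $V$. The algebras $\F_K$ are strongly finitely generated and finitely presented. By \eqref{character}, only degrees $m\leq1+\sqrt{2n/K}$ occur in weights up to $n$. There are at most $(n+m^2)^m/(m!)^2$ partitions of size at most $n$ with at most $m$ parts. Hence
$$\limsup_{n\to\infty}\frac{\log\gamma_{\F_K}(n)}{\sqrt n}\leq\sqrt{\frac2K}\,\Bigl(2+\log\Bigl(1+\frac K2\Bigr)\Bigr),$$
which tends to zero as $K\to\infty$.
\end{ex}

\begin{ex}
The constant $1$ in Theorem \ref{boson} is optimal. Consider the even lattice $\Z\alpha+\Z\beta$, where $(\alpha|\alpha)=K$, $(\alpha|\beta)=1$ and $(\beta|\beta)=0$. In its vertex algebra, $x=\beta_{(-1)}\1$ and $b=e^\alpha$ generate a positive subalgebra $V$ satisfying the assumptions of the theorem. It is spanned by products of negative modes of $x$ applied to $\F_K$. By Example \ref{small}, $\ceff(V)$ tends to $1$ as $K\to\infty$.

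Self-commutativity is needed as well. In the Virasoro minimal model of central charge $-22/5$ the conformal vector is a non-nilpotent root vector, and $\ceff=2/5$.
\end{ex}

\subsection{A counterexample with infinitely many relations}
The proof of Proposition \ref{large} suggests how to break the alternative: one should impose, in each degree, relations that rule out the quotients $\F_K$ for larger and larger values of $K$.

\begin{thm}\label{intermediate}
For every real number $s>2$ there exists a positive vertex algebra $V$, strongly generated by three elements of weight one, such that
$$\gamma_V(n)=\exp\bigl(n^{1/s+o(1)}\bigr),$$
and no quotient of $V$ by an ideal consisting of nilpotent elements is commutative.
\end{thm}
\begin{proof}
Let $\mathfrak h$ be the Lie algebra with basis $x,y,u$, where $[x,y]=u$ and $u$ is central. Let $W$ be its universal affine vertex algebra of level zero, with $\mathfrak h$ in weight one. It has an additional grading by $\Z^2$, where $x,y,u$ have bidegrees $(1,0),(0,1),(1,1)$. We call $k=i+j$ the {\em degree} of an element of bidegree $(i,j)$. Let $L$ be the ideal generated by all homogeneous elements of degree $k\geq3$ and weight less than $k^s$, and set $V=W/L$.

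Only degrees $k\leq\max(2,n^{1/s})$ occur in $V_{\leq n}$. Counting Poincar\'e--Birkhoff--Witt monomials gives
\begin{equation}\label{upper}
\gamma_V(n)\leq(3n+1)^{\max(2,\,n^{1/s})}.
\end{equation}

For the lower bound, let $K\geq 4$ be even, and consider the lattice $\Lambda=\Z\alpha+\Z\beta$, where $(\alpha|\alpha)=(\beta|\beta)=K$ and $(\alpha|\beta)=-1$. The assignment
$$x\mapsto e^\alpha,\qquad y\mapsto e^\beta,\qquad u\mapsto e^\alpha_{(0)}e^\beta=\pm e^{\alpha+\beta}$$
respects all nonnegative products, so it defines a homomorphism $\pi_K$ from $W$ to the lattice vertex algebra $V_\Lambda$. An element of bidegree $(i,j)$ and weight $n$ is mapped to the Fock space of $i\alpha+j\beta$, in conformal weight $n+(K/2-1)k$. The least conformal weight in this Fock space is $K(i^2+j^2)/2-ij$. Hence, if $k\geq3$, the image vanishes unless
$$n\ \geq\ \frac K2\,(i^2+j^2-k)-ij\ \geq\ \frac K2\cdot\frac{k^2}6-\frac{k^2}4=\frac{K-3}{12}\,k^2.$$

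Given $m\geq3$, choose an even $K$ such that $12m^{s-2}+3\leq K\leq12m^{s-2}+5$. Then $\pi_K$ kills all generators of $L$ of degree at most $m$, hence all elements of $L$ of degree at most $m$. In particular, $\pi_K$ is defined on the component of degree $m$ of $V$. The image of this component contains the component of degree $m$ of the algebra $\F_K$ generated by $e^\alpha$. By \eqref{freegrowth}, with $h=1$, we obtain $\gamma_V(Cm^s)\geq\binom{2m}m$ for a constant $C$ independent of $m$. Together with \eqref{upper}, this proves the claim on growth.

Finally, choose $m=2l$. As $V_\Lambda$ is simple, $\pi_K$ does not kill $Y(u,z_1)\cdots Y(u,z_l)\1$, whose coefficients have degree $m$. This series is then nonzero in $V$ for every $l\geq 2$. So $u=x_{(0)}y$ is not nilpotent, whereas it vanishes in every commutative quotient of $V$.
\end{proof}

\end{document}
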